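\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hh}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Siegel-Veech transforms are in $L^q$ for $q<3$]{A short proof that Siegel-Veech transforms are in $L^q$ for $q<3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Athreya, Cheung and Masur proved that Siegel-Veech transforms of bounded compactly supported functions are square integrable for the Masur-Veech measure. We give a short proof from first principles, by bisecting sectors until the saddle connections in them span at most two dimensions in homology. It uses neither Delaunay triangulations nor the Eskin-Masur counting bound, and it gives every exponent $q<3$, which is the optimal range.
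\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Siegel-Veech transform turns a function on the plane into a weighted count of saddle connections on a translation surface. Veech~\cite{VeechSiegel} showed that such counts have finite mean, and Athreya-Cheung-Masur~\cite{ACM} that they have finite variance. We give an elementary proof of the latter theorem, which yields all moments of order less than $3$ at no extra cost.

\subsection{Translation surfaces}
Let $\omega$ be a nonzero holomorphic $1$-form on a compact Riemann surface $X$, and let $\Sigma\neq\emptyset$ consist of its zeros and any marked points. A \emph{saddle connection} is an oriented straight segment $\gamma$ for the flat metric $|\omega|$ which meets $\Sigma$ exactly in its endpoints. Its \emph{holonomy} is $z_\gamma=\int_\gamma\omega\in\C=\R^2$, and its length is $|\gamma|=|z_\gamma|$. We write $N(\omega,r)$ for the number of saddle connections of length at most $r$.

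\subsection{Strata}
Fix a connected component $\hh$ of a stratum of area one translation surfaces. The \emph{Masur-Veech measure} $\mu(E)$ of a set $E\subset\hh$ is the Lebesgue measure, in period coordinates, of the cone $\{t\omega:\omega\in E,\ 0<t\le1\}$. It is finite and $SL(2,\R)$-invariant~\cite{Masur,VeechGauss}.

\subsection{Siegel-Veech transforms}
For $f$ in the space $B_c(\R^2)$ of bounded Borel functions with compact support, set
$$\widehat f(\omega)=\sum_{\gamma}f(z_\gamma),$$
the sum running over all saddle connections. If $f$ is supported in the disc of radius $R$, then
\begin{equation}\label{eq:dominate}
|\widehat f(\omega)|\le N(\omega,R)\sup|f|.
\end{equation}
This is all we use about $\widehat f$, so it does not matter whether repeated holonomy vectors are counted with multiplicity.

\begin{Theorem}\label{theorem:main}
For every $f\in B_c(\R^2)$ and every $1\le q<3$, the transform $\widehat f$ belongs to $L^q(\hh,\mu)$. In particular, it belongs to $L^2(\hh,\mu)$.
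\end{Theorem}

\subsubsection{Earlier proofs}
The case $q=2$ is \cite[Theorem 1.1]{ACM}. The proof there reaches $q<1+\sqrt{1+4/d}$, where $d=\dim H_1(X,\Sigma;\R)$. It is a case analysis with three inputs: the bound of Eskin-Masur~\cite[Theorem 5.1]{EM} on $N(\omega,r)$ in terms of the shortest saddle connection, an adaptation of Chew's theorem~\cite{Chew} on paths in $L^1$ Delaunay triangulations, and the measure estimates of Masur-Smillie~\cite{MS}. Bonnafoux~\cite{Bonnafoux} combined the same scheme with work of Dozier~\cite{Dozier} to obtain some exponent $q>2$ for every ergodic $SL(2,\R)$-invariant probability measure. We treat only $\mu$, and we assume none of these results.

As explained in~\cite{ACM}, an argument of Athreya-Chaika~\cite{AC} shows that $\widehat f$ need not lie in $L^3$. So the range in Theorem~\ref{theorem:main}, which appears to be new, cannot be enlarged.

\subsubsection{Bisecting sectors}
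An element of $SL(2,\R)$ carries a sector of angle $2^{-n}$ into a disc of radius about $2^{-n/2}$. The surfaces with three homologically independent saddle connections this short have measure $O(2^{-3n})$. On them we bisect the sector. On all other surfaces the short saddle connections can be listed: all but boundedly many cross a single cylinder. There are $2^n$ sectors at stage $n$, so the triangle inequality in $L^q$ leads to the series $\sum_n2^n2^{-3n/q}$, which converges when $q<3$.

Renormalizing a sector is a standard device~\cite{VeechSiegel,EM}. It is applied once in \cite[Theorem 3.3]{ACM}, to pass from a small disc to a large one. What we add is its iteration with a stopping rule, and the count in Proposition~\ref{prop:count} which ends the iteration. Other borrowed ideas are credited where they occur.

\subsection{Organization of the paper}
Section~\ref{sec:count} counts saddle connections which span at most two dimensions. Section~\ref{sec:measure} proves the one measure bound we need, and Section~\ref{sec:proof} carries out the bisection.

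\section{Shortest bases and quadrilaterals}\label{sec:count}

\subsection{Conventions}\label{sec:conventions}
We write $A\ll B$ if $A\le CB$ with $C$ depending only on $\hh$ and $q$. Spans and independence refer to $H_1(X,\Sigma;\R)$. If $d=2$, then $X$ is a torus with one marked point. There any two non-parallel holonomy vectors span area at least $1$, so $N(\cdot,R)$ is bounded. We therefore assume $d\ge3$.

We use the basic facts of flat geometry freely; see~\cite{Zorich} for background. A given direction contains only boundedly many saddle connections. A path with endpoints in $\Sigma$ can be pulled tight to a chain of saddle connections. Saddle connections with disjoint interiors extend to a triangulation with vertex set $\Sigma$. A closed geodesic in $X\setminus\Sigma$ lies in a maximal cylinder, which is bounded by saddle connections.

An \emph{immersion} of a convex region $Q\subset\R^2$ is a continuous map $\phi:Q\to X$ which, on the interior of $Q$, avoids $\Sigma$ and is a translation in charts. If $\phi$ identifies two interior points $x$ and $x+t$, then following straight segments from them shows that
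\begin{equation}\label{eq:period}
\phi(y)=\phi(y+t)\quad\text{whenever } y,\ y+t\in Q.
\end{equation}

\subsection{Shortest bases}
For $j=1,\dots,d$ in turn, let $\gamma_j$ be a shortest saddle connection outside the span of $\gamma_1,\dots,\gamma_{j-1}$, breaking ties measurably. Put $z_j=z_{\gamma_j}$ and $\lambda_j=|z_j|$. Thus $\lambda_j(\omega)$ is the least $r$ for which the saddle connections of length at most $r$ span at least $j$ dimensions. In particular,
\begin{equation}\label{eq:lipschitz}
\lambda_j(g\omega)\le\|g\|\,\lambda_j(\omega)\qquad\text{for } g\in SL(2,\R).
\end{equation}
Let $\sigma(\omega)$ be the larger of $|z_1|$ and the length of the orthogonal projection of $z_2$ to the line $\R z_1$. Then $\lambda_1\le\sigma\le\lambda_2$.

\subsection{Counting in two dimensions}

\begin{Prop}\label{prop:count}
If $r<\lambda_2$, then $N(\omega,r)\ll1$. If $\lambda_2\le r<\lambda_3$, then $N(\omega,r)\ll r/\sigma$.
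\end{Prop}

\begin{proof}
In the first case all the saddle connections counted are parallel. In the second they all lie in the plane $V$ spanned by $\gamma_1$ and $\gamma_2$. Cut the cone angles at $\Sigma$ into half-open sectors of angle $\pi/3$. The number $M$ of these depends only on $\hh$. Since $r/\sigma\ge1$, we may assume $N(\omega,r)>M^2$.

\smallskip\noindent\textbf{A quadrilateral.}
By pigeonhole, there are distinct saddle connections $\alpha,\beta$ with $|\beta|\le|\alpha|\le r$ which start in the same sector, and whose reverses $\bar\alpha,\bar\beta$ also start in the same sector. By symmetry, suppose that $\beta$ lies counterclockwise from $\alpha$. Then $\bar\beta$ lies counterclockwise from $\bar\alpha$.

Turn counterclockwise from $\alpha$, about its initial point, to the next saddle connection $\alpha'$ of length at most $|\alpha|$. The angle turned is less than $\pi/3$, and no ray in between meets $\Sigma$ within distance $|\alpha|$. So $\alpha$ and $\alpha'$ span an immersed triangle of saddle connections on the left of $\alpha$, with $\alpha$ as a longest side. The same construction for $\bar\alpha$ gives such a triangle on the right of $\alpha$. Both triangles have acute angles at the ends of $\alpha$. Together they form an immersion $\phi:Q\to X$ of a strictly convex quadrilateral, whose sides are saddle connections in $V$. Any two adjacent sides span $V$, since they are not parallel.

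The interior of $Q$ is embedded. This is known for all convex polygons of saddle connections~\cite[Lemma 3.10]{DU}, and the proof is short. Suppose that \eqref{eq:period} holds with $t\ne0$ the difference of two interior points. Some longest chord of $Q$ parallel to $t$ ends at a vertex $p$, and it is longer than $|t|$. Then one of $p\pm t$ lies in $Q$, is not a vertex, and maps to $\Sigma$, which is impossible. Consequently each side of $Q$ is either glued to the opposite side or borders a component of $X\setminus\phi(Q)$.

\smallskip\noindent\textbf{Its complement.}
Let $W$ be such a component. It cannot border two adjacent sides. Otherwise some closed curve in $X\setminus\Sigma$, running through $Q$ and $W$, would cross each of them once and miss the other two sides, although those two span $V$. As the holonomy of $\partial W$ is zero, $\partial W$ consists of two opposite sides, and they are parallel.

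Rotate so that $\partial W$ is horizontal. Then $\one_W\,dy$ is locally the differential of a continuous function, so it defines a linear functional on $H_1(X,\Sigma;\R)$. This functional vanishes on the sides of $Q$, hence on $V$. It does not vanish on a non-horizontal saddle connection which meets $W$. Therefore \emph{a saddle connection in $V$ which meets $W$ is parallel to $\partial W$.}

\smallskip\noindent\textbf{The count.}
If no sides of $Q$ are glued, then every saddle connection in $V$ is parallel to a side or is a diagonal, and $N(\omega,r)\ll1$. Both pairs of sides cannot be glued, since $d\ge3$. So suppose that exactly one pair is glued. Then $Q$ closes up to a cylinder, each of whose boundary circles is a single saddle connection, of holonomy $a$ say. The saddle connections in $V$ not parallel to $a$ are those which run inside this cylinder from one boundary circle to the other. Their holonomies are $\pm(b+na)$, $n\in\Z$, for some $b$, and each occurs once. Hence
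$$N(\omega,r)\ll1+r/|a|.$$

It remains to see that $\sigma\le|a|$. This is clear if $\lambda_2\le|a|$. Otherwise the boundary circles lie in the span of $\gamma_1$, so $a$ is parallel to $z_1$. Then $z_2$ is not parallel to $a$, since $V$ contains non-parallel saddle connections. So $\gamma_2$ is a shortest saddle connection across the cylinder, and its component along $a$ is at most $|a|/2$. Since also $|z_1|\le|a|$, we get $\sigma\le|a|$.
\end{proof}

\section{Measure bounds}\label{sec:measure}

The following estimate is of the type proved by Masur-Smillie~\cite[proof of Theorem 10.3]{MS}. The third power of $s$ arises as in \cite[\S3.6.3]{ACM}.

\begin{Prop}\label{prop:measure}
For $k\in\{2,3\}$ and all $r,s>0$,
$$\mu\{\sigma\le s,\ \lambda_k\le r\}\ll s^3r^{2k-3}.$$
\end{Prop}

We include a direct proof. As in \cite{MS,Dozier}, the point is that each long period is confined to a region of bounded area. The exchange argument in the first step is familiar from the study of shortest homology bases; see~\cite{EW}.

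\begin{proof}
We bound the volume of the cone over this set. Its surfaces, with their rescaled shortest bases, have area at most $1$ and still satisfy $\sigma\le s$ and $\lambda_k\le r$.

\smallskip\noindent\textbf{Coordinates.}
Let an interior point $x$ cut $\gamma_j$ into two pieces. A straight segment $\eta$ from $x$ to $\Sigma$, transverse to $\gamma_j$, must be longer than the shorter piece. Otherwise a detour along $\eta$ and back would write $\gamma_j$ as a sum of two paths, each of length at most $\lambda_j$ and with a corner at $x$. Pulling them tight would put $\gamma_j$ in the span of strictly shorter saddle connections, contrary to its choice.

This has two consequences. First, each half of $\gamma_j$ is a shortest path from its midpoint to $\Sigma$. Second, no two of the $\gamma_j$ cross: at a crossing, take for $\eta$ the shortest of the four pieces.

So $\gamma_1,\dots,\gamma_d$ are edges of a triangulation. Triangulations with $d$ labelled oriented edges fall into finitely many combinatorial types. For a fixed type, $(z_1,\dots,z_d)$ are period coordinates which determine every edge, and hence the surface. It suffices to fix a type and bound the Lebesgue measure of the set of $(z_1,\dots,z_d)\in\C^d$ which occur.

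\smallskip\noindent\textbf{Long periods.}
We claim that, given $z_1,\dots,z_{j-1}$, the period $z_j$ lies in a set of area $\ll1$. We may suppose $|z_j|>4$. The midpoint $m$ of $\gamma_j$ is then the center of an immersed disc of radius $\lambda_j/2>2$. The concentric unit disc has area $\pi>1$, so it is not embedded. By \eqref{eq:period}, $m$ lies on a simple closed geodesic $c$ of length $\ell\le2$.

Let $h$ be the distance from $c$ to the nearer boundary circle of its maximal cylinder. Comparing areas gives $2h\ell\le1$. That circle contains a point of $\Sigma$, so
\begin{equation}\label{eq:dist}
\dist(x,\Sigma)^2\le h^2+\ell^2/4\qquad\text{for all }x\in c.
\end{equation}
Taking $x=m$ gives $|z_j|^2\le4h^2+\ell^2$, and in particular $h>1$. Both halves of $\gamma_j$ reach the boundary of the cylinder, so the component of $z_j$ perpendicular to $c$ is at least $2h$. Hence its component along $c$ is at most $\ell$, while $|z_j|\le1/\ell+\ell$. Thus $z_j$ lies in a rectangle of area $4+4\ell^2\le20$, determined by the holonomy $z_c$ of $c$.

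There are only boundedly many possibilities for $z_c$. A straight segment transverse to $c$ needs length at least $2h$ to return to $c$, whereas $\dist(x,\Sigma)<2h$ on $c$ by \eqref{eq:dist}. So a shortest path to $\Sigma$ meets $c$ at most once, and each $\gamma_i$ meets $c$ at most twice. By the duality between $H_1(X\setminus\Sigma)$ and $H_1(X,\Sigma)$, the intersection numbers with the $\gamma_i$ determine the homology class of $c$. For our fixed type this leaves at most $5^d$ classes. Moreover, $c$ is homologous to a boundary circle of its cylinder, whose saddle connections have length at most $2<\lambda_j$. So $c$ lies in the span of $\gamma_1,\dots,\gamma_{j-1}$, and $z_c$ is one of at most $5^d$ fixed linear combinations of $z_1,\dots,z_{j-1}$. This proves the claim.

\smallskip\noindent\textbf{Integration.}
The period $z_1$ lies in a disc of radius $s$. Given $z_1$, the period $z_2$ lies in a $2s\times2r$ rectangle. If $k=3$, then $z_3$ lies in a disc of radius $r$. Apply the claim to the remaining periods, and use Fubini's theorem.
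\end{proof}

\section{Proof of Theorem~\ref{theorem:main}}\label{sec:proof}

Fix $1\le q<3$ and $R>0$. Let $N_\Delta(\omega)$ count the saddle connections with holonomy in the triangle
$$\Delta=\{(x,y):0\le y\le x\le R\}.$$
Eight rotated copies of $\Delta$ cover the disc of radius $R$. By \eqref{eq:dominate} and the invariance of $\mu$, it suffices to show that $N_\Delta\in L^q$.

\subsection{One scale}
On $\{\lambda_k\le r\}$ we have $r/\sigma\ge1$. By Proposition~\ref{prop:measure}, the part of this set where $2^m\le r/\sigma<2^{m+1}$ has measure $\ll2^{-3m}r^{2k}$. Since $q<3$, summing over $m\ge0$ gives
\begin{equation}\label{eq:moment}
\mu\{\lambda_k\le r\}\le\int_{\{\lambda_k\le r\}}(r/\sigma)^q\,d\mu\ll r^{2k}\qquad(k=2,3).
\end{equation}
Put $r_n=2^{(1-n)/2}R$, and define
$$F_0=N(\cdot,r_0)\,\one_{\{r_0<\lambda_3\}},\qquad
F_n=N(\cdot,r_n)\,\one_{\{r_n<\lambda_3\le3r_n\}}\quad(n\ge1).$$
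By Proposition~\ref{prop:count},
$$F_0\ll1+\frac{r_0}{\sigma}\one_{\{\lambda_2\le r_0\}},\qquad
F_n\ll\frac{3r_n}{\sigma}\one_{\{\lambda_3\le3r_n\}}\quad(n\ge1).$$
So \eqref{eq:moment} yields
\begin{equation}\label{eq:norms}
\|F_0\|_q<\infty,\qquad\|F_n\|_q\ll R^{6/q}\,2^{-3n/q}\quad(n\ge1).
\end{equation}

\subsection{All scales}
For $n\ge0$ and $0\le j<2^n$, let $\Delta_{n,j}$ be the part of $\Delta$ with slopes in $[j2^{-n},(j+1)2^{-n}]$. The matrix
$$g_{n,j}=2^{-n/2}\begin{pmatrix}1&0\\-j&2^n\end{pmatrix}\in SL(2,\R)$$
maps $\Delta_{n,j}$ onto $2^{-n/2}\Delta$, which lies in the disc of radius $r_n$. For $i=0,1$ we have $g_{n,2j+i}=g_{1,i}\,g_{n-1,j}$ and $\|g_{1,i}\|\le2$.

By \eqref{eq:moment}, $\sum_n2^n\mu\{\lambda_3\le r_n\}<\infty$. So by the Borel-Cantelli lemma and the invariance of $\mu$, almost every $\omega$ satisfies $\lambda_3(g_{n,j}\omega)\le r_n$ for only finitely many pairs $(n,j)$. Fix such an $\omega$ and a saddle connection $\gamma$ with $z_\gamma\in\Delta$. Choose nested triangles $\Delta_{0,j_0}\supset\Delta_{1,j_1}\supset\cdots$ containing $z_\gamma$, and stop at the first $n$ for which
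$$\lambda_3(g_{n,j_n}\omega)>r_n.$$
If $n\ge1$, then \eqref{eq:lipschitz} and the minimality of $n$ give $\lambda_3(g_{n,j_n}\omega)\le2r_{n-1}\le3r_n$. On $g_{n,j_n}\omega$ the length of $\gamma$ is at most $r_n$. So, whether or not $n=0$, it is one of the saddle connections counted by $F_n(g_{n,j_n}\omega)$. Therefore
$$N_\Delta(\omega)\le\sum_{n\ge0}\ \sum_{0\le j<2^n}F_n(g_{n,j}\omega)$$
almost everywhere. The triangle inequality, the invariance of $\mu$ and \eqref{eq:norms} now give
$$\|N_\Delta\|_q\le\sum_{n\ge0}2^n\|F_n\|_q\ll\|F_0\|_q+R^{6/q}\sum_{n\ge1}2^{n(1-3/q)},$$
which is finite because $q<3$.\qed

\end{document}
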